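\documentclass{article}

\usepackage[left=1.25in, right=1.25in]{geometry}
\usepackage{indentfirst}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{conjecture}{Conjecture}
\renewcommand{\proofname}{\bf Proof}

\newcommand{\sS}{\mathscr{S}}
\newcommand{\sI}{\mathscr{I}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title{Exchange relation planar algebras without biprojections}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study exchange relation planar algebras whose 2-box spaces have an arbitrary dimension $n$, with no commutativity assumption on either shading.
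We prove that such a planar algebra is Temperley-Lieb, or contains a non-trivial biprojection, or has index less than $24n$. The linear order is optimal.
If $n\geq3$ and the 3-boxes have the largest possible dimension $n^2+(n-1)^2$, then the index is exactly $2n-1$ and the principal graph is that of a dihedral subgroup subfactor up to multiplicities of edges.
We also complete the classification for $n=5$, which Lu and Liu obtained for abelian 2-boxes.
The main tools are a triangle inequality for the ratio of dimension to multiplicity at depth 2, and an isoperimetric inequality for maximal subfactors.
\end{abstract}

\section{Introduction}

Since the index theorem of Jones \cite{Jon83}, subfactors have been organized by various measures of size. Planar algebras \cite{JonPA} provide one which is independent of the index, namely the complexity of a presentation of the standard invariant. Among the shortest presentations are the \emph{exchange relations} of Landau \cite{Lan02}, modelled on the relation of a biprojection \cite{Bis94}. They cover the Temperley-Lieb planar algebras and all Kac algebras, and they are preserved by free products.

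Let $\sS$ be an exchange relation planar algebra with index $\delta^2$, and let $n=\dim(\sS_{2,\pm})$. Bisch and Jones settled the case $n=3$ \cite{BJ00,BJ03}. The main theorem of Liu \cite{Liu16} settles the case $n=4$: apart from groups, free products and one family of tensor products, there is only the subgroup planar algebra $\sS^{\mathbb{Z}_2\subset\mathbb{Z}_7\rtimes\mathbb{Z}_2}$. Lu and Liu \cite{LuL} showed that, for abelian $\sS_{2,+}$, the exchange relation holds exactly when the fusion graphs are forests. Under this assumption they settled the case $n=5$ with a computer. More recently Li and Liu \cite{LiL} classified the bi-commutative planar algebras with $n=4$ that satisfy a more general triangle relation.

Liu's proof has two parts. If $\dim(\sS_{3,\pm})$ is less than its largest possible value $n^2+(n-1)^2$, one looks for a biprojection. If the value is attained, one determines the principal graph and the index. We give a version of each part for every $n$, and we allow both $\sS_{2,+}$ and $\sS_{2,-}$ to be non-abelian.

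Write $\sS_{2,\pm}$ as a direct sum of matrix algebras $M_{m_Z}(\mathbb{C})$, and let $d_Z$ be the trace of a minimal projection in the summand $Z$. We call $w_Z=d_Z/m_Z$ the \emph{weight} of $Z$. The summand of the Jones projection is called trivial. All weights are at least 1, and they are all equal to 1 precisely for Kac algebras. Since $\sS$ is Temperley-Lieb for $n\leq2$, we assume $n\geq 3$.

\begin{theorem}\label{main1}
Let $\sS$ be an exchange relation planar algebra with $n\geq3$ and without non-trivial biprojections. Then every weight is less than $24$, and each of $\sS_{2,+}$, $\sS_{2,-}$ has a non-trivial summand of weight at most $2$. In particular
$$n\leq\delta^2<24n.$$
\end{theorem}

Thus an exchange relation subfactor of index at least $24n$ is Temperley-Lieb or has a proper intermediate subfactor. For an odd prime $p$, the dihedral planar algebra $\sS^{\mathbb{Z}_2\subset\mathbb{Z}_p\rtimes\mathbb{Z}_2}$ has an exchange relation \cite{Liu16}, no non-trivial biprojection, and index $2n-1$. So the bound is optimal up to the constant. For the second part our result is exact.

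\begin{theorem}\label{main2}
For an exchange relation planar algebra $\sS$ with $n\geq3$, the following are equivalent.

(1) $\dim(\sS_{3,\pm})=n^2+(n-1)^2$;

(2) $\sS$ has no non-trivial biprojection, and every non-trivial summand of $\sS_{2,+}$ has weight at least $2$;

(3) every non-trivial summand of $\sS_{2,+}$ and of $\sS_{2,-}$ has weight $2$.

\noindent In this case $\delta^2=2n-1$ and the principal graph has depth $4$. It has one depth $3$ point, joined to each depth $2$ point $Z$ by $m_Z$ edges, and one depth $4$ point, attached by a single edge.
\end{theorem}

The same method removes the commutativity assumption from the theorem of Lu and Liu.

\begin{theorem}\label{main3}
Every exchange relation planar algebra with $n=5$ is one of the following.

(1) $\sS^{\mathbb{Z}_5}$;

(2) a free product $\mathscr{A}*\mathscr{B}$ of exchange relation planar algebras, with $2\leq\dim(\mathscr{A}_{2,\pm})\leq4$ and $\dim(\mathscr{A}_{2,\pm})+\dim(\mathscr{B}_{2,\pm})=6$.
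\end{theorem}

We expect that all weights in Theorem \ref{main1} are at most $2$. We have not proved this, and we do not obtain a list of all exchange relation planar algebras for $n\geq6$.

In section \ref{pre}, we fix notations and express the exchange relation by two counting inequalities.
In section \ref{bip}, we show that weights satisfy a triangle inequality, so that a gap between them produces a biprojection.
In section \ref{iso}, we prove an isoperimetric inequality for all maximal irreducible subfactors, see Theorem \ref{kneser}. The idea is Hamidoune's method of atoms \cite{Ham}, in the form presented by Tao \cite{Tao}, which we apply to the projection lattice of a II$_1$ factor. For versions of this method in associative algebras see \cite{BL}, and for sum set estimates in planar algebras see \cite{JLW}.
In section \ref{small}, we compare the smallest weights of the two shadings by the Fourier transform.
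In section \ref{cla}, we prove the three theorems.

\section{Preliminaries}\label{pre}

\subsection{Notations}

Throughout, $\sS$ is an irreducible subfactor planar algebra with $\delta>1$. By \cite{Pop95} it is the standard invariant of an irreducible, hence extremal, II$_1$ subfactor $\cN\subset\cM$. As in \cite{Liu16}, we write $\sS_k$ for $\sS_{k,+}$, $tr$ for the unnormalized Markov trace, $id$ and $e$ for the identity and the Jones projection of $\sS_2$, $a'$ for the contragredient and $a*b$ for the coproduct. The element $1\boxdot a\in\sS_3$ is the Fourier transform of $a$ with a string added on the left, so $1\boxdot id=\delta e_2$. The ideal generated by $e_2$ is $\sI_3$. It has dimension $n^2$. Recall that $tr(a*b)=\delta^{-1}tr(a)tr(b)$.

Let $X$ be the $\cN$-$\cM$ bimodule $L^2(\cM)$. By a bimodule we mean a finite direct sum of summands of alternating tensor products of $X$ and $\ov X$. We omit the tensor sign between bimodules, write $d_U$ for the dimension, so that $d_X=\delta$, and put $\langle U,V\rangle=\dim\Hom(U,V)$. Then \cite{Bis97}
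$$\sS_{2,+}=\End(X\ov X),\qquad \sS_{2,-}=\End(\ov XX),\qquad \sS_3=\End(X\ov XX).$$
Let $\Lambda_+$ and $\Lambda_-$ be the sets of classes of irreducible summands of $X\ov X$ and $\ov XX$. For $Z\in\Lambda_\pm$, let $m_Z$ be its multiplicity, $p_Z\in\sS_{2,\pm}$ its minimal central projection and $w_Z=d_Z/m_Z$ its weight. The trivial bimodule is $\one$. We have $m_{\ov Z}=m_Z$, $w_{\ov Z}=w_Z$ and
\begin{equation}\label{sums}
n=\sum_{Z\in\Lambda_\pm}m_Z^2,\qquad \delta^2=\sum_{Z\in\Lambda_\pm}m_Z^2w_Z.
\end{equation}

\subsection{Proportions}

For a bimodule $U$ and a set $\mathcal{A}$ of classes of irreducible bimodules, put
$$\pi(U,\mathcal{A})=\frac1{d_U}\sum_{A\in\mathcal{A}}\langle A,U\rangle d_A .$$
This is the normalized trace of the central projection $z_{\mathcal A}\in\End(U)$ onto the summands in $\mathcal A$. By Frobenius reciprocity, $\pi(ZX,X)=1/w_Z$ for $Z\in\Lambda_+$. In particular $w_Z\geq1$.

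\begin{lemma}\label{mono}
Let $U$ be irreducible and let $C$ be an irreducible summand of $U'U$. Suppose $\mathcal B$ contains all irreducible summands of $U'A$, for all $A\in\mathcal A$. Then $\pi(CO,\mathcal B)\geq\pi(UO,\mathcal A)$ for every bimodule $O$ composable with $U$.
\end{lemma}

\begin{proof}
We have $1_{U'}\otimes z_{\mathcal A}\leq z_{\mathcal B}$ in $\End(U'UO)$. Take the normalized partial trace over $O$. Since $U$ is irreducible, the left side becomes the scalar $\pi(UO,\mathcal A)$. After compression by an isometry $C\to U'U$, the right side becomes the scalar $\pi(CO,\mathcal B)$.
\end{proof}

For an irreducible $\cN$-$\cM$ bimodule $Y$, put
$$G(Y)=\pi(\ov XY,\Lambda_-)=\pi(\ov YX,\Lambda_-).$$

\begin{corollary}\label{three}
Let $Z,Z'\in\Lambda_+$, and let $Y$ be an irreducible summand of $ZX$. Then

(1) $G(Y)\geq1/w_Z$;

(2) $\pi(\ov ZZ',\Lambda_+)\geq\pi(\ov YZ',\ov X)$;

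(3) if $1/w_Z+1/w_{Z'}>1$, all irreducible summands of $ZZ'$ lie in $\Lambda_+$.
\end{corollary}

\begin{proof}
For (1), apply Lemma \ref{mono} to $\ov Y\subset\ov X\,\ov Z$ with $O=X$ and $\mathcal A=\{X\}$.
For (2), apply it to $\ov Z\subset X\ov Y$ with $O=Z'$ and $\mathcal A=\{\ov X\}$.
For (3), suppose $\Omega\subset ZZ'$ is irreducible and not in $\Lambda_+$. The set $\mathcal B$ of summands of $\Omega X$ does not contain $X$. Since $Z\subset\Omega\ov{Z'}$, we get $1-1/w_Z\geq\pi(ZX,\mathcal B)\geq\pi(\ov{Z'}X,X)=1/w_{Z'}$.
\end{proof}

\subsection{Skein theory}

\begin{definition}[\cite{Lan02,Liu16}]
We say $\sS$ is an exchange relation planar algebra if it is generated by $\sS_2$, and every $(1\boxdot a)b$ with $a,b\in\sS_2$ lies in the span of $\sI_3$ and the elements $c(1\boxdot d)$ with $c,d\in\sS_2$.
\end{definition}

We use two facts from \cite{Lan02,Liu16}. The dual of an exchange relation planar algebra is again one, so each statement below on $\Lambda_+$ has a counterpart on $\Lambda_-$. Moreover
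\begin{equation}\label{span}
\sS_3=\operatorname{span}\{a(1\boxdot b),\ a(1\boxdot id)b\ :\ a,b\in\sS_2\}.
\end{equation}

\begin{lemma}\label{count}
If $\sS$ has an exchange relation, then $\langle ZX,XV\rangle\leq2m_Zm_V$ for $Z\in\Lambda_+$ and $V\in\Lambda_-$. Equality holds for all non-trivial $Z,V$ if and only if $\dim(\sS_3)=n^2+(n-1)^2$.
\end{lemma}

\begin{proof}
The space $(p_Z\otimes1)\sS_3(1\otimes p_V)$ has dimension $m_Zm_V\langle ZX,XV\rangle$, and its intersection with $\sI_3$ has dimension $m_Z^2m_V^2$. By \eqref{span}, the quotient is spanned by the products $(a\otimes1)(1\otimes b)$ with $a\in p_Z\sS_{2,+}$, $b\in p_V\sS_{2,-}$. So its dimension is at most $m_Z^2m_V^2$. It is zero if $Z$ or $V$ is trivial. Summing over $Z,V$ gives the last claim.
\end{proof}

Put $A=X\ov X$ and identify $\sS_3$ with the Hilbert space $\Hom(\one,AAA)$, on which $\sS_2^{\otimes3}$ acts. Let $\mu$ be the vector corresponding to $1\boxdot id$. It is the Temperley-Lieb diagram joining the boundary points $(2,3)$, $(4,5)$, $(6,1)$. By isotopy, the positive functional defined by $\mu$ is
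\begin{equation}\label{omega}
\omega(a\otimes b\otimes c):=\mu^*(a\otimes b\otimes c)\mu=tr((a*b)c').
\end{equation}
The simple summand of $\sS_2^{\otimes3}$ with unit $p_K\otimes p_Z\otimes p_{Z'}$ acts with multiplicity $\langle\one,KZZ'\rangle$. The next lemma is a non-abelian substitute for the forest property in \cite{LuL}.

\begin{lemma}\label{forest}
If $\sS$ has an exchange relation, $K\in\Lambda_+$, and $S\subset\Lambda_+$ is non-empty, then
$$\sum_{Z,Z'\in S}\frac{m_Zm_{Z'}}{m_K}\langle\one,KZZ'\rangle\leq2\sum_{Z\in S}m_Z^2-1 .$$
\end{lemma}

\begin{proof}
By \eqref{span}, $\sS_3$ is spanned by the vectors $(a\otimes b\otimes id)\mu$ and $(a\otimes id\otimes b)\mu$. Let $p=\sum_{Z\in S}p_Z$. Then $(p_K\otimes p\otimes p)\sS_3$ is the image of $p_K\sS_2\otimes(p\sS_2\otimes p+p\otimes p\sS_2)$ under $y\mapsto y\mu$. Hence its dimension is at most $m_K^2(2\dim(p\sS_2)-1)$. On the other hand its dimension is $m_K^2$ times the left side.
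\end{proof}

\section{Biprojections}\label{bip}

In this section $\sS$ is an exchange relation planar algebra. We first show that the bound in Corollary \ref{three}(1) is almost attained on average.

\begin{proposition}\label{budget}
For $Z\in\Lambda_+$ and $\alpha=1/w_Z$, we have
$$\sum_{Y\neq X}\pi(ZX,Y)\,(G(Y)-\alpha)\leq\alpha(\alpha-\delta^{-2}),$$
and every term of the sum is non-negative.
\end{proposition}

\begin{proof}
By Frobenius reciprocity, Lemma \ref{count} and $\langle ZX,X\rangle=m_Z$,
$$\sum_Y\pi(ZX,Y)G(Y)=\pi(\ov XZX,\Lambda_-)=\sum_{V\in\Lambda_-}\frac{\langle ZX,XV\rangle d_V}{\delta^2d_Z}\leq\alpha(2-\delta^{-2}).$$
The term $Y=X$ equals $\alpha$, and $\sum_{Y\neq X}\pi(ZX,Y)=1-\alpha$. This gives the inequality. The last claim is Corollary \ref{three}(1).
\end{proof}

\begin{theorem}\label{triangle}
If $Z_1,Z_2,Z_3\in\Lambda_+$ and $Z_3\subset Z_1Z_2$, then $w_{Z_3}<w_{Z_1}+w_{Z_2}$.
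\end{theorem}

\begin{proof}
Put $\alpha_i=1/w_{Z_i}$. We may assume $\alpha_3<\min(\alpha_1,\alpha_2)$. Let $\mathcal B$ be the set of summands of $Z_1X$. By Lemma \ref{mono}, $\pi(Z_3X,\mathcal B)\geq\pi(Z_2X,X)=\alpha_2$. So $\pi(Z_3X,\mathcal B\setminus\{X\})\geq\alpha_2-\alpha_3$. Since $G\geq\alpha_1$ on $\mathcal B$, Proposition \ref{budget} for $Z_3$ gives
$$(\alpha_2-\alpha_3)(\alpha_1-\alpha_3)<\alpha_3^2 .$$
That is, $\alpha_1\alpha_2<\alpha_3(\alpha_1+\alpha_2)$.
\end{proof}

\begin{definition}
List the distinct weights of the non-trivial elements of $\Lambda_+$ in increasing order, and do the same for $\Lambda_-$. We say $\sS$ has a gap if two consecutive entries $w<w'$ of one of the lists satisfy $w'\geq2w$.
\end{definition}

\begin{corollary}\label{gap}
If $\sS$ has a gap, then it has a non-trivial biprojection.
\end{corollary}

\begin{proof}
The Fourier transform matches the biprojections of $\sS$ with those of its dual, so we may assume that the gap $w<w'$ occurs in $\Lambda_+$. Let $P=\sum_{w_Z\leq w}p_Z$. Then $P\neq e,id$. By \eqref{omega}, $tr((p_{Z_1}*p_{Z_2})p_{Z_3})$ vanishes unless $Z_3\subset Z_1Z_2$. So Theorem \ref{triangle} gives $tr((P*P)(id-P))=0$. By \cite[Section 4]{Liu16}, the coproduct of positive 2-boxes is positive, and a non-zero projection $P$ with $(P*P)P=P*P$ is a biprojection. Hence $P$ is a biprojection.
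\end{proof}

\section{An isoperimetric inequality}\label{iso}

No skein relation is assumed in this section.

\begin{theorem}\label{kneser}
Suppose $\sS$ has no non-trivial biprojection. Then for all $Z,Z'\in\Lambda_+$,
$$1-\pi(Z'Z,\Lambda_+)\leq\frac{(1-1/w_{Z'})(1-1/w_Z)}{1-\delta^{-2}}.$$
\end{theorem}

\begin{proof}
The algebras of endomorphisms of $X$, $X\ov X$, $X\ov XX$ as \emph{right} modules form the part $\cM\subset\cM_1\subset\cM_2$ of the Jones tower, with Jones projection $e_2\in\cM_2$. By assumption and \cite{Bis94}, there is no von Neumann algebra strictly between $\cM$ and $\cM_1$. Let $\mathcal T\supset\cM_1$ be the II$_1$ factor of right module endomorphisms of $X\ov XZ$. We write $\tau$ for the normalized traces of these factors. By extremality they agree with the normalized Markov traces on bimodule maps.

\medskip
\emph{Step 1: a submodular function.}
For a projection $p\in\cM_2$, let $\nu(p)$ be the smallest projection $t\in\mathcal T$ such that
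\begin{equation}\label{nu}
((1-t)\otimes1_X)(1_{X\ov X}\otimes v)\,p=0\quad\text{for all } v\in\Hom(X,ZX).
\end{equation}
Then $\nu$ is monotone and preserves arbitrary suprema. For an invertible $x\in\cM_1$, let $x\cdot p$ be the projection onto the range of $xp$, and define $x\cdot t$ likewise. These are order automorphisms of the projection lattices, and they preserve $\tau$. Since $x$ intertwines the maps $1\otimes v$, we have $\nu(x\cdot p)=x\cdot\nu(p)$.

The range of $e_2$ is that of $1_X\otimes r$, where $r:\one\to\ov XX$ is the cup. We can write $(1_{\ov X}\otimes v)r=(\tilde v\otimes1_X)r$, where $\tilde v$ runs through $\Hom(\ov X,\ov XZ)$. By the zigzag identity, \eqref{nu} for $p=e_2$ is equivalent to $(1-t)(1_X\otimes\tilde v)=0$ for all $\tilde v$. Hence $\tau(\nu(e_2))=\pi(\ov XZ,\ov X)=1/w_Z$. Put
$$\kappa=\frac{1-1/w_Z}{1-\delta^{-2}},\qquad f(p)=\tau(\nu(p))-\kappa\,\tau(p).$$
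Then $f(e_2)=f(1)=1-\kappa$ and $f(x\cdot p)=f(p)$. Since $\tau(p\vee q)+\tau(p\wedge q)=\tau(p)+\tau(q)$ and $\nu(p\wedge q)\leq\nu(p)\wedge\nu(q)$, we have
$$f(p\vee q)+f(p\wedge q)\leq f(p)+f(q).$$
Moreover $f$ is continuous along increasing sequences, and $f(\bigwedge p_k)\leq\lim f(p_k)$ along decreasing sequences.

\medskip
\emph{Step 2: the least minimizer.}
Let $c=\inf\{f(p):p\geq e_2\}$. By Step 1, $f-c$ is countably subadditive with respect to infima of projections above $e_2$. Choose $p_k\geq e_2$ with $f(p_k)\leq c+2^{-k}$. Then $f(\bigwedge_{i\geq k}p_i)\leq c+2^{1-k}$, so the infimum $c$ is attained at $\bigvee_k\bigwedge_{i\geq k}p_i$. Minimizers are closed under countable infima. Hence there is a minimizer $q$ of least trace, and it lies under every minimizer. Conjugation by a unitary of $\cM$ fixes $e_2$ and preserves $f$, so $q\in\cM'\cap\cM_2$.

\medskip
\emph{Step 3: $q$ is $e_2$ or $1$.}
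Consider the linear space $L=\{x\in\cM_1: qxe_2=xe_2\}$, which contains $\cM$. If $x\in L$ is invertible in $\cM_1$, then $x^{-1}\cdot q\geq e_2$ is a minimizer. So $q\leq x^{-1}\cdot q$, which means $xq=qxq$. Adding scalars, we get this for all $x\in L$. The expectation of $q$ onto $\cM_1$ lies in $\cM'\cap\cM_1=\mathbb{C}$, so
$$\|qx\|_2^2=\tau(q)\tau(x^*x)=\|xq\|_2^2=\|qxq\|_2^2 .$$
Hence $qx=qxq=xq$. Thus $L=\cM_1\cap\{q\}'$ is a von Neumann algebra, and it equals $\cM_1$ or $\cM$.

If $L=\cM_1$, then $q\in\cM_1'\cap\cM_2=\mathbb{C}$ and $q=1$. Suppose $L=\cM$. Recall that $\cM_2e_2=\cM_1e_2$ \cite{PP}. For $y\in\cM_2$, write $qye_2=xe_2$ with $x\in\cM_1$. Then $x\in L$, so $x$ commutes with $e_2$, and $(q-e_2)ye_2=(1-e_2)xe_2=0$. Since $\cM_2$ is a factor, $q=e_2$. In both cases $c=1-\kappa$, that is,
\begin{equation}\label{isop}
\tau(1-\nu(p))\leq\kappa\,\tau(1-p)\quad\text{for all } p\geq e_2 .
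\end{equation}

\medskip
\emph{Step 4: conclusion.}
Let $y\in\sS_2$ be a minimal projection with range isomorphic to $Z'$. Put
$$p=1-(y\otimes1_X)(1-z_{\{X\}})\in\cM_2,\qquad t=1-(y\otimes1_Z)(1-z_{\Lambda_+})\in\mathcal T .$$
Then $p\geq z_{\{X\}}\geq e_2$. Condition \eqref{nu} holds for this pair, because $\Hom(X,\Omega X)=0$ for every irreducible $\Omega\notin\Lambda_+$. So $\nu(p)\leq t$. Now $\tau(1-p)=\tau(y)(1-1/w_{Z'})$ and $\tau(1-t)=\tau(y)(1-\pi(Z'Z,\Lambda_+))$, and \eqref{isop} gives the theorem.
\end{proof}

\section{The smallest weight}\label{small}

In this section $\sS$ is an exchange relation planar algebra. Let $u_\pm$ be the smallest weight of a non-trivial element of $\Lambda_\pm$, and let $W$ be the largest weight in $\Lambda_+$.

\begin{proposition}\label{compare}
If $\sS$ has no gap, then
$$2(\delta^2-W)\Big(1-\frac2{u_-}\Big)\leq u_+-2 .$$
If equality holds, then $u_+=W$, and Lemma \ref{forest} is an equality for $S=\Lambda_+\setminus\{\one\}$ and every non-trivial $K$.
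\end{proposition}

\begin{proof}
Fix a non-trivial $K\in\Lambda_+$ of weight $W$. Put $v_Z=w_Z/W$ and $x=\delta^2/W=\sum_Zm_Z^2v_Z$. Let $\rho\geq0$ be the density of $\omega$ with respect to $tr^{\otimes3}$. For $Z,Z'\in\Lambda_+$, write $P_{ZZ'}=p_K\otimes p_Z\otimes p_{Z'}$ and
$$E_{ZZ'}=\frac{m_Zm_{Z'}}{m_K}\langle\one,KZZ'\rangle,\quad
F_{ZZ'}=\frac{\delta\,\omega(P_{ZZ'})}{m_K^2W^2},\quad
H_{ZZ'}=\frac{\delta^2\,tr^{\otimes3}(\rho^2P_{ZZ'})}{m_K^2W}.$$
We estimate $H=\sum_{Z,Z'}H_{ZZ'}$ from both sides.

\medskip
\emph{Step 1: the upper bound.}
Let $a$ and $b$ run through orthonormal bases of $p_K\sS_2$ and $\sS_2$ with respect to $tr$. By \eqref{omega},
$$tr^{\otimes3}(\rho^2(p_K\otimes id\otimes id))=\sum_{a,b}\|a*b\|_2^2 .$$
The Fourier transform $a\mapsto\hat a$ is unitary and turns the coproduct into the product of $\sS_{2,-}$. Computing with matrix units, $\sum_b\hat b\hat b^*=\sum_{V\in\Lambda_-}p_V/w_V$. The component of $\hat a$ in the trivial summand has norm $|tr(a)|/\delta$. Therefore
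$$\sum_b\|a*b\|_2^2=\sum_{V\in\Lambda_-}\frac{\|p_V\hat a\|_2^2}{w_V}\leq\frac1{u_-}+\Big(1-\frac1{u_-}\Big)\frac{|tr(a)|^2}{\delta^2}.$$
There are $m_K^2$ elements $a$, and $\sum_a|tr(a)|^2=tr(p_K)=m_K^2W$. So
\begin{equation}\label{upper}
H\leq1+\frac{x-1}{u_-}.
\end{equation}

\medskip
\emph{Step 2: the lower bound.}
Since $\omega$ is a vector functional, $\rho P_{ZZ'}$ has rank at most $\langle\one,KZZ'\rangle$ in its matrix algebra. A minimal projection of this algebra has trace $d_Kd_Zd_{Z'}$. The Cauchy-Schwarz inequality therefore gives $F_{ZZ'}^2\leq H_{ZZ'}E_{ZZ'}v_Zv_{Z'}$. Hence, for all real $\lambda$,
$$H_{ZZ'}\geq2\lambda F_{ZZ'}-\lambda^2E_{ZZ'}v_Zv_{Z'} .$$
By \eqref{omega}, $\sum_{Z'}F_{ZZ'}=\sum_{Z'}F_{Z'Z}=m_Z^2v_Z$. Taking $\lambda=c_Z+c_{Z'}$ and summing, we get
\begin{equation}\label{dual}
H\geq4\sum_Zc_Zm_Z^2v_Z-\sum_{Z,Z'}E_{ZZ'}(c_Z+c_{Z'})^2v_Zv_{Z'} .
\end{equation}
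Choose $c_{\one}=\frac34$. For $Z\neq\one$, choose $c_Z=\frac1{2s_Z}-\frac14$, where $s_Z=\max(\sqrt{v_Z},\frac12)$.

The only non-zero $E_{ZZ'}$ with a trivial index are $E_{\one\ov K}=E_{\ov K\one}=1$. So the terms of \eqref{dual} involving $\one$ add up to $\frac3W-\frac2W=\frac1W$. For non-trivial $Z,Z'$, we have
$0\leq(c_Z+c_{Z'})s_Zs_{Z'}=\frac12(s_Z+s_{Z'}-s_Zs_{Z'})\leq\frac12$ and $v_Z/s_Z^2=\min(1,4v_Z)$. Thus
$$(c_Z+c_{Z'})^2v_Zv_{Z'}\leq\min(\tfrac14,v_Z,v_{Z'}).$$
Apply Lemma \ref{forest} to $S=\{Z\neq\one:v_Z>t\}$ and integrate over $0<t<\frac14$. This gives
$$\sum_{Z,Z'\neq\one}E_{ZZ'}\min(\tfrac14,v_Z,v_{Z'})\leq2\sum_{Z\neq\one}m_Z^2\min(\tfrac14,v_Z)-\frac14 .$$
Substituting into \eqref{dual}, we obtain
\begin{equation}\label{lower}
H\geq\frac x2+\frac14+\frac1{2W}+\sum_{Z\neq\one}m_Z^2\,\gamma(v_Z),
\end{equation}
where $\gamma(v)=\frac v2$ for $v\leq\frac14$, and $\gamma(v)=\frac12(3\sqrt v-1)(1-\sqrt v)$ for $\frac14\leq v\leq1$.

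\medskip
\emph{Step 3: the absence of gaps.}
We have $\gamma(v)>\frac14\min(v,1-v)$ for $0<v<1$. Indeed, this is clear for $v\leq\frac14$. For $\frac12\leq\sqrt v\leq\frac35$ we have $\gamma(v)\geq\frac18>\frac v4$, and for $\frac35<\sqrt v<1$ we have $\gamma(v)>\frac{1-v}4$.
If $v<v'$ are consecutive values of $v_Z$, $Z\neq\one$, then $v'-v\leq\min(v,1-v)$, because there is no gap. So the sum in \eqref{lower} is at least $\frac14(1-u_+/W)$, with strict inequality unless $u_+=W$. Comparing with \eqref{upper},
$$(x-1)\Big(\frac12-\frac1{u_-}\Big)\leq\frac{u_+-2}{4W}.$$
Multiplying by $4W$ gives the inequality. If it is an equality, then $u_+=W$. Then every non-trivial $K$ may be chosen above, and the set $S$ in Step 2 is $\Lambda_+\setminus\{\one\}$ for all $t$. So Lemma \ref{forest} is an equality for this set.
\end{proof}

\begin{corollary}\label{dich}
Suppose $n\geq3$ and $\sS$ has no gap. Then one of the following holds.

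(a) $u_+<2$ and $u_-<2$;

(b) all non-trivial elements of $\Lambda_+$ and $\Lambda_-$ have weight $2$, and $\dim(\sS_3)=n^2+(n-1)^2$.
\end{corollary}

\begin{proof}
By Proposition \ref{compare} and its dual, $u_+<2$ if and only if $u_-<2$. If (a) fails, we may assume $2\leq u_+\leq u_-$ by duality. Since $n\geq3$, \eqref{sums} gives $\delta^2-W>u_+$. So
$$u_+-2\geq2(\delta^2-W)\Big(1-\frac2{u_-}\Big)\geq2u_+\Big(1-\frac2{u_+}\Big)=2(u_+-2).$$
This forces $u_+=u_-=2$. Then Proposition \ref{compare} is an equality for $\sS$ and for its dual. So all non-trivial elements have weight 2. For each $K\neq\one$ the numbers $E_{ZZ'}$ add up to $(2(n-1)-1)+2$. Hence
$$\dim(\sS_3)=\sum_{K,Z,Z'}m_Km_Zm_{Z'}\langle\one,KZZ'\rangle=n+(n-1)(2n-1)=n^2+(n-1)^2,$$
as required.
\end{proof}

\section{Classifications}\label{cla}

\begin{proof}[\bf Proof of Theorem \ref{main1}]
By Corollary \ref{gap}, $\sS$ has no gap. By Corollary \ref{dich}, $u_\pm\leq2$. By duality and \eqref{sums}, it remains to show $W<24$. Suppose $W\geq24$. Choose $K\in\Lambda_+$ of weight $W$, and put $\alpha=1/W$, $\beta=\alpha-\delta^{-2}$. Then $0<\beta<\frac1{24}$. We will show that $KX$ shares too many summands with the other $ZX$ for Proposition \ref{budget} to hold.

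Let $Z\in\Lambda_+$ have weight $w$. Let $\mathcal Y_Z$ be the set of irreducible summands of $ZX$ other than $X$, and let $P=\pi(\ov KZ,\Lambda_+)$. We compute $\langle KX,ZX\rangle$ in two ways. Since $m_{Z'}\geq\alpha d_{Z'}$ on $\Lambda_+$,
$$\frac{\langle KX,ZX\rangle}{d_Kd_Z}=\sum_{Z'\in\Lambda_+}\frac{\langle Z',\ov KZ\rangle m_{Z'}}{d_Kd_Z}\geq\alpha P .$$
By Corollary \ref{three}(2),
$$\frac{\langle KX,ZX\rangle}{d_Kd_Z}=\sum_Y\pi(KX,Y)\,\pi(\ov YZ,\ov X)\leq\frac\alpha w+P\,\pi(KX,\mathcal Y_Z).$$
Since $(1-\alpha)/(1-\delta^{-2})\leq1-\beta$, Theorem \ref{kneser} gives $wP\geq1+(w-1)\beta$. Therefore
\begin{equation}\label{share}
\pi(KX,\mathcal Y_Z)\geq\alpha\Big(1-\frac1{wP}\Big)\geq\alpha\beta\,\frac{24(w-1)}{w+23}\geq\alpha\beta\,\frac{(w-1)(49-w)}{54},
\end{equation}
where the last step uses $(w+23)(49-w)\leq36^2=24\cdot54$.

Let $w_1<\cdots<w_s$ be the weights below 24 of non-trivial elements of $\Lambda_+$, and put $w_{s+1}=24$. Then $1\leq w_1\leq2$ and $w_{i+1}\leq2w_i$. The sum in Proposition \ref{budget} for $K$ equals
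$$\int_\alpha^1\pi\big(KX,\{Y\neq X:G(Y)\geq t\}\big)\,dt,$$
and it is at most $\alpha\beta$. By Corollary \ref{three}(1), the set in the integrand contains $\mathcal Y_Z$ whenever $t\leq1/w_Z$. So \eqref{share} yields
\begin{equation}\label{riemann}
\sum_{i=1}^s\Big(\frac1{w_i}-\frac1{w_{i+1}}\Big)(w_i-1)(49-w_i)\leq54 .
\end{equation}

To see that this is impossible, put
$$\Psi(w)=25\log_2w+\frac{49}w-\frac w2,\qquad\psi(w)=w^2\Psi'(w)=\frac{25w}{\ln2}-49-\frac{w^2}2 .$$
The quotient $(\Psi(w')-\Psi(w))/(1/w-1/w')$ is the mean of $\psi$ over $[w,w']$ for the measure $t^{-2}dt$. For $w'=2w$ it equals $(w-1)(49-w)$. The graph of $\psi$ is a concave parabola with vertex at $25/\ln2>36$, and $w_{i+1}\leq24$. So $\psi\leq\psi(w_{i+1})$ on $[w_i,w_{i+1}]$, and $\psi\geq\psi(w_{i+1})$ on $[w_{i+1},48]$. Hence the mean over $[w_i,w_{i+1}]$ is at most the mean over $[w_i,2w_i]$. In other words, the $i$-th term of \eqref{riemann} is at least $\Psi(w_{i+1})-\Psi(w_i)$.

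Since $\psi$ increases on $[1,2]$, the maximum of $\Psi$ on this interval is attained at an endpoint, and $\Psi(1)=\Psi(2)=48.5$. Also $\Psi(24)>104$. So the left side of \eqref{riemann} is at least $\Psi(24)-\Psi(w_1)>55$. This is a contradiction.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{main2}]
(2)$\Rightarrow$(3) follows from Corollaries \ref{gap} and \ref{dich}.

(3)$\Rightarrow$(1) follows from Corollary \ref{dich}, since (3) leaves no room for a gap.

(1)$\Rightarrow$(2). By \eqref{span}, the map $a\otimes b\mapsto a(1\boxdot b)$ induces a surjection
$$(\sS_2/\mathbb{C}e)\otimes(\sS_2/\mathbb{C}\,id)\longrightarrow\sS_3/\sI_3 .$$
By (1) it is bijective. A biprojection $Q$ satisfies $Q(1\boxdot Q)=Q(1\boxdot id)Q\in\sI_3$ \cite{Bis94,Liu16}. So $Q$ is $e$ or $id$. Then $u_+\leq2$ by Corollaries \ref{gap} and \ref{dich}, and we have to show $u_+=2$.

Regard $\cN$-$\cM$ bimodules as vectors in the real inner product space in which the irreducible ones form an orthonormal basis. For non-trivial $Z\in\Lambda_+$ and $V\in\Lambda_-$, put
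$$\xi_Z=\frac{ZX}{m_Z}-X,\qquad\eta_V=\frac{XV}{m_V}-X,\qquad\xi=\frac{X\ov XX-nX}{n-1}.$$
These vectors are orthogonal to $X$. The vector $\xi$ is the mean of the $\xi_Z$ with coefficients $m_Z^2/(n-1)$, and also the mean of the $\eta_V$ with coefficients $m_V^2/(n-1)$. By Lemma \ref{count}, $\langle\xi_Z,\eta_V\rangle=1$. Hence $\langle\xi_Z,\xi\rangle=\langle\xi,\xi\rangle=1$.

Let $Z$ be non-trivial of weight $u_+$. Then
$$\langle ZX,ZX\rangle=\sum_{Z'\in\Lambda_+}\langle Z',\ov ZZ\rangle m_{Z'}\leq1+\frac{d_Z^2-1}{u_+}<2m_Z^2+1 .$$
The left side is an integer, so $\|\xi_Z\|\leq1$. This forces $\xi_Z=\xi$. The linear extension of the dimension function takes the value $\delta(w_{Z'}-1)$ on $\xi_{Z'}$. So the smallest weight $u_+$ equals the mean weight. Thus all non-trivial $Z\in\Lambda_+$ have weight $u_+$ and satisfy $\xi_Z=\xi$. In particular
\begin{equation}\label{two}
\langle ZX,Z'X\rangle=2m_Zm_{Z'}\quad\text{for all non-trivial }Z,Z'\in\Lambda_+ .
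\end{equation}

Suppose $u_+<2$. By Corollary \ref{three}(3), all summands of $\ov ZZ'$ lie in $\Lambda_+$. For $Z\neq Z'$ they are non-trivial, so $\langle ZX,Z'X\rangle=d_Zd_{Z'}/u_+=u_+m_Zm_{Z'}$, against \eqref{two}. Hence $\Lambda_+=\{\one,Z\}$, and \eqref{two} reads $2m_Z^2=1+m_Z\langle Z,\ov ZZ\rangle$. Then $m_Z=1$ and $n=2$, a contradiction. This proves (2).

Finally assume (1)--(3). Then $\delta^2=2n-1$ by \eqref{sums}. Fix a non-trivial $Z\in\Lambda_+$. By \eqref{two}, the summands of $\ov ZZ$ in $\Lambda_+$ have total dimension $1+2(2m_Z^2-1)=d_Z^2-1$. Their complement is thus a self-dual invertible bimodule $g\notin\Lambda_+$. We have $Zg\cong Z$, so $g\ov Z\cong\ov Z$, and $\ov ZX$ contains $m_Z$ copies of $gX\not\cong X$. By dimension, $\xi=\xi_{\ov Z}=gX$. Hence $Z'X\cong m_{Z'}(X\oplus gX)$ for all non-trivial $Z'\in\Lambda_+$. By Frobenius reciprocity and dimension, $gX\ov X\cong g\oplus\bigoplus_{Z'\neq\one}m_{Z'}Z'$. This is the principal graph in the statement.
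\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{main3}]
If $\sS_{2,+}$ is abelian, then by the classification of Lu and Liu \cite{LuL}, the structure of 2-boxes of $\sS$ is that of a planar algebra in the list. This structure determines an exchange relation planar algebra \cite{Liu16}. The list is closed under duality, so the same applies if $\sS_{2,-}$ is abelian.

It remains to exclude $\sS_{2,+}\cong\sS_{2,-}\cong\mathbb{C}\oplus M_2(\mathbb{C})$. In this case each of $\Lambda_\pm$ has a single non-trivial element, so there is no gap. Write $X\ov X=\one\oplus2Z$ and $N=\langle Z,ZZ\rangle$. Then $\dim(\sS_3)=13+8N\neq41$. By Corollary \ref{dich}, $w_Z<2$. By Corollary \ref{three}(3), $ZZ=\one\oplus NZ$, so $Z$ generates a fusion category of rank 2. Ostrik \cite{Ost} proved that $N\leq1$ in such a category. Then $d_Z<2$, which contradicts $d_Z\geq m_Z=2$.
\end{proof}

We end with the sharp form of Theorem \ref{main1}, which remains open.

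\begin{conjecture}
If an exchange relation planar algebra with $n\geq3$ has no non-trivial biprojection, then all its weights are at most $2$. In particular $\delta^2\leq2n-1$.
\end{conjecture}

By Corollary \ref{dich} and Theorem \ref{main1}, a counterexample would have non-trivial summands of weight less than $2$ in both shadings, together with a summand of weight strictly between $2$ and $24$. We also do not know whether a multiplicity $m_Z>1$ can occur in Theorem \ref{main2}.

\end{document}
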